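\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bN}{\overline{N}}
\newcommand{\bB}{\overline{B}}
\newcommand{\bb}{\overline{b}}
\DeclareMathOperator{\wt}{wt}

\title[A hook formula in every dimension]{A multivariate hook formula for increasing trees in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray and Goulden found a hook summation formula for increasing trees that
deforms Cayley's formula, and F\'eray, Goulden and Lascoux refined it with edge
weights. We extend both results to increasing simplicial trees of any dimension.
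The hook factors become determinants, the sum is still a product of linear
factors, and its highest degree term is Kalai's enumeration of hypertrees.
We then give each simplex its own weight and determine exactly when a product
formula holds. We also show that in dimension two and higher the determinants
cannot be replaced by the products of their diagonal entries.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Frame, Robinson and Thrall \cite{FRT} counted standard Young tableaux by a
product over hooks, and Knuth \cite[\S5.1.4]{Knuth} did the same for increasing
labellings of a rooted tree $T$. Here the \emph{hook} $\h_T(v)$ consists of the
vertex $v$ and its descendants. We write $h_T(v)$ for its size and $f_T(v)$ for
the father of $v$. A \emph{hook summation formula} evaluates the sum of a product
over hooks as $T$ runs through a family of trees. Well-known examples, for binary
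trees, are due to Postnikov \cite{Postnikov} and to Du and Liu \cite{DuLiu}.

An \emph{increasing tree} on $[r]=\{1,\dots,r\}$ is given by choosing a father
$f_T(v)<v$ for every $v\ge2$. F\'eray and Goulden \cite[Theorem 1.1]{FG} proved
that, for $r\ge2$ and $K=k_1+\dots+k_r$,
\begin{equation}\label{EqFG}
\sum_T\prod_{v=2}^r k_{f_T(v)}\Big(\sum_{u\in\h_T(v)}k_u-h_T(v)+1\Big)
=k_1\cdots k_r\prod_{j=1}^{r-2}(K-j).
\end{equation}
They showed that the highest degree term of \eqref{EqFG} is Cayley's enumeration
of trees by vertex degree. Three lines of work are relevant here.
\begin{itemize}
\item F\'eray, Goulden and Lascoux \cite[Theorem 1.1]{FGL} generalized
\eqref{EqFG} to
\begin{equation}\label{EqFGL}
\sum_T\prod_{v=2}^r\Big(x_{f_T(v)}\sum_{u\in\h_T(v)}y_{v,u}\Big)
=x_1y_{r,r}\prod_{v=2}^{r-1}\Big(X_vy_{v,v}+x_v\sum_{u>v}y_{v,u}\Big),
\end{equation}
where $X_v=x_1+\dots+x_v$. Carrell \cite{Carrell} gave further proofs. This is the
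most general published form of \eqref{EqFG} that we know.

\item Kalai \cite{Kalai} extended Cayley's formula to dimension $d$. Let $U$ be a
family of $\binom{r-1}{d}$ subsets of $[r]$ of size $d+1$, made into a simplicial
complex by adding all smaller subsets of $[r]$. Call $U$ a \emph{hypertree} if its
integral homology group $\tilde H_{d-1}(U)$ is finite. Summing over hypertrees,
\begin{equation}\label{EqKalai}
\sum_U|\tilde H_{d-1}(U)|^2\prod_{u=1}^r k_u^{\deg_U(u)}
=(k_1\cdots k_r)^{\binom{r-2}{d-1}}K^{\binom{r-2}{d}},
\end{equation}
where $\deg_U(u)$ counts the members of the family that contain $u$. Duval,
Klivans and Martin \cite{DKM} extended this to shifted complexes.

\item Hallam, Martin and Sagan \cite{HMS} enumerated increasing forests in graphs,
and a higher-dimensional analogue of them. Their analogue differs from the one
below, and their sums have no hook weights.
\end{itemize}

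We prove an identity that contains \eqref{EqFGL} and that is to Kalai's formula
what \eqref{EqFG} is to Cayley's. Fix integers $d\ge1$ and $r\ge d+1$.
\begin{itemize}
\item A \emph{simplex} is a $(d+1)$-subset of $[r]$, and a \emph{face} is a
$d$-subset of $\{2,\dots,r\}$. The \emph{level} $\ell(\sigma)$ of a face is its
least element. Let $\Sigma$ be the set of faces and $\Sigma_v$ the set of faces of
level $v$.
\item An \emph{increasing $d$-tree} $T$ is a choice, for each face $\sigma$, of a
\emph{father} $f_T(\sigma)\in[r]$ with $f_T(\sigma)<\ell(\sigma)$. The simplices of
$T$ are the sets $\{f_T(\sigma)\}\cup\sigma$.
\end{itemize}

To define hooks, work in the exterior algebra on $e_1,\dots,e_r$. For
$\tau=\{u_1<\dots<u_n\}$ put $e_\tau=e_{u_1}\wedge\dots\wedge e_{u_n}$ and
$\partial e_\tau=\sum_j(-1)^{j-1}e_{\tau\setminus\{u_j\}}$. For a face $\tau$ and
$2\le i<\ell(\tau)$, put
\[
g_{i,\tau}=e_i\wedge\partial e_\tau,\qquad b_{i,\tau}=e_\tau-g_{i,\tau},\qquad
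b_{1,\tau}=e_\tau .
\]
Thus $b_{i,\tau}$ is the boundary of the simplex $\{i\}\cup\tau$, without the terms
that contain $e_1$. Note that $\partial g_{i,\tau}=\partial e_\tau$. We regard
these elements as column vectors indexed by $\Sigma$.

Let $B_T$ be the matrix whose column $\tau$ is $b_{f_T(\tau),\tau}$. Since $B_T-I$
strictly lowers the level, $B_T$ has an integer inverse $N_T$. The entry
$N_T(\sigma,\tau)$ is a signed count of paths from $\tau$ to $\sigma$, in which each
step replaces one element of the current face by the father of that face. These
are gradient paths in the sense of Forman \cite{Forman}. We call row $\sigma$ of
$N_T$ the \emph{hook} of $\sigma$.

For $2\le v\le u\le r$, the \emph{hook matrix} $H_T(v,u)$ has rows and columns
indexed by $\Sigma_v$. Its entry in row $\sigma$ and column $\{v\}\cup\rho$ is the
coefficient of $e_\sigma$ in $N_T(e_u\wedge e_\rho)$. In particular $H_T(v,v)=I$.
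Put $h_T(v)=\sum_{u\ge v}H_T(v,u)$. When $d=1$, the matrix $H_T(v,u)$ is the number
$1$ if $u\in\h_T(v)$ and $0$ otherwise, so $h_T(v)$ is the usual hook size. An empty
matrix has determinant $1$.

\begin{theorem}\label{ThmHook}
Put $a_v=\binom{r-v-1}{d-1}$ for $1\le v<r$, and $a_r=0$. Then, summing over all
increasing $d$-trees on $[r]$,
\begin{multline}\label{EqMain}
\sum_T\prod_{\sigma\in\Sigma}x_{f_T(\sigma)}
\prod_{v=2}^r\det\Big(\sum_{u\ge v}y_{v,u}H_T(v,u)\Big)\\
=x_1^{a_1}\prod_{v=2}^r y_{v,v}^{a_{v-1}-a_v}
\Big(X_vy_{v,v}+x_v\sum_{u>v}y_{v,u}\Big)^{a_v}.
\end{multline}
In particular, the weights
\[
\wt(T)=\prod_{\sigma\in\Sigma}\Big(k_{f_T(\sigma)}
\prod_{u\in\sigma\setminus\{\ell(\sigma)\}}k_u\Big)
\prod_{v=2}^r\det\Big(\sum_{u\ge v}k_uH_T(v,u)-h_T(v)+I\Big)
\]
satisfy
\begin{equation}\label{EqMainK}
\sum_T\wt(T)=(k_1\cdots k_r)^{\binom{r-2}{d-1}}
\prod_{j=1}^{r-2}(K-j)^{\binom{j-1}{d-1}}.
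\end{equation}
\end{theorem}

For $d=1$ these are \eqref{EqFGL} and \eqref{EqFG}. For an example with $d=2$, take
$r=5$, $y_{v,v}=q$, and all other variables in \eqref{EqMain} equal to $1$. A tree is
determined by the fathers of the faces $34$, $35$ and $45$, so there are twelve
trees. If these fathers are $2$, $1$ and $3$, then
$N_Te_{45}=e_{45}+e_{35}-e_{34}-e_{24}+e_{23}$, and $T$ contributes
\[
\begin{vmatrix}q+1&-2&1\\-1&q+2&-1\\0&0&q\end{vmatrix}\cdot
\begin{vmatrix}q+1&-1\\-1&q+1\end{vmatrix}\cdot q=q^4(q+2)(q+3).
\]
The twelve contributions add up to $q^3(2q+3)^2(3q+2)$. At $q=1$ this is $125$,
the value of \eqref{EqKalai} at $k_1=\dots=k_5=1$.

Our next two theorems show how far this factorization extends. Give each simplex
$\{i\}\cup\sigma$, with $i<\ell(\sigma)$, a weight $x_{i,\sigma}$ in an arbitrary
field. Zero weights are allowed, so the trees can be confined to a subcomplex. Put
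\[
s_{v,\sigma}=\sum_{i\le v}x_{i,\sigma},\qquad
s_\sigma=\sum_{i<\ell(\sigma)}x_{i,\sigma}.
\]
We always assume that every $s_\sigma$ is nonzero. For nonnegative weights, this
excludes only the case where every tree has weight zero.

Let $Y$ be a $\Sigma\times\Sigma$ matrix of independent variables, and write
$M[\beta]$ for the principal submatrix of $M$ indexed by $\beta$. For a partition
$\cP$ of $\Sigma$, define
\[
Z_\cP=\sum_T\prod_{\sigma\in\Sigma}x_{f_T(\sigma),\sigma}
\prod_{\beta\in\cP}\det\,(N_TY)[\beta].
\]
We say that $Z_\cP$ \emph{splits} if it is a product $\prod_{\beta\in\cP}P_\beta$,
where the polynomial $P_\beta$ involves only the columns of $Y$ indexed by $\beta$.
Let $\cL$ be the partition of $\Sigma$ by level. The left-hand side of
\eqref{EqMain} is obtained from $Z_\cL$ by taking $x_{i,\sigma}=x_i$ and
\begin{equation}\label{EqY}
Ye_{\{v\}\cup\rho}=\sum_{u\ge v}y_{v,u}\,e_u\wedge e_\rho
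\qquad(\{v\}\cup\rho\in\Sigma_v).
\end{equation}

Call the weights \emph{coherent} if the following holds whenever $j\ge2$ and
$x_{j,\tau}\ne0$:
\begin{quote}
for each face $\sigma$ obtained from $\tau$ by replacing one element by $j$, the
vector $(x_{i,\tau})_{i<j}$ is a multiple, possibly zero, of $(x_{i,\sigma})_{i<j}$.
\end{quote}
Finally, let $\bB$ be the matrix with columns
$\bb_\tau=s_\tau^{-1}\sum_ix_{i,\tau}b_{i,\tau}$, and let $\bN=\bB^{-1}$.

\begin{theorem}\label{ThmWeights}
The sum $Z_\cL$ splits if and only if the weights are coherent. In that case
\begin{equation}\label{EqProduct}
Z_\cL=\prod_{\sigma\in\Sigma}s_\sigma\prod_{v=2}^r\det\,(\bN Y)[\Sigma_v].
\end{equation}
Moreover, for coherent weights, if $2\le v<\ell(\tau)$ and $s_{v,\tau}\ne0$, then
the component of $\bN e_\tau$ at level $v$ is
$(x_{v,\tau}/s_{v,\tau})\,g_{v,\tau}$.
\end{theorem}

One might hope for a formula with one scalar hook factor for each face, as in
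\eqref{EqFGL}. This corresponds to the partition into singletons, which the next
theorem rules out.

\begin{theorem}\label{ThmBlocks}
Suppose that no weight is zero. If the weights are coherent, then $Z_\cP$ splits if
and only if no simplex contains faces from three different blocks of $\cP$. If
$d\ge2$ and $r\ge d+2$, the sum for the partition into singletons does not split,
whether or not the weights are coherent.
\end{theorem}

Section \ref{SectSpe} treats two specializations: increasing spanning trees of a
graph, and Kalai's formula. Section \ref{SectRankOne} reduces splitting to a
condition on one face at a time, and Section \ref{SectCoherent} deduces Theorems
\ref{ThmWeights} and \ref{ThmBlocks}. Section \ref{SectShifted} proves Theorem
\ref{ThmHook}, in a form valid for shifted complexes. The proofs are algebraic and
do not use \eqref{EqFG}--\eqref{EqKalai}. For $d\ge2$ the hooks carry signs, and we
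claim neither a bijection nor positivity of the individual terms.

\section{Two specializations}\label{SectSpe}

\subsection{Increasing spanning trees of a graph}
Theorem \ref{ThmWeights} goes beyond \eqref{EqFGL} already for $d=1$. Let $G$ be a
graph on $[r]$ in which every vertex $u\ge2$ has a nonempty set $A(u)$ of smaller
neighbours. Over the field $\mathbb Q(x_1,\dots,x_r)$, take $x_{i,u}=x_i$ for
$i\in A(u)$ and $x_{i,u}=0$ otherwise. The theorem then reads as follows.

\begin{corollary}
Restrict the sum in \eqref{EqFGL} to the increasing trees contained in $G$. The
result is a product of linear forms in the variables $y_{v,u}$, one for each $v$, if
and only if
\[
A(u)\cap[j-1]=A(j)\qquad\text{for all $u\ge2$ and all $j\in A(u)$ with $j>\min A(u)$.}
\]
\end{corollary}

For instance, fix an increasing tree $R$ and let $G$ join each vertex to all its
ancestors in $R$. Let $X^R_v$ be the sum of $x_i$ over $v$ and these ancestors. By
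\eqref{EqProduct}, the restricted sum is
\[
\prod_{v=2}^r(X^R_v-x_v)\Big(y_{v,v}+\frac{x_v}{X^R_v}
\sum_{u\in\h_R(v)\setminus\{v\}}y_{v,u}\Big).
\]
Formula \eqref{EqFGL} is the case where $R$ is the path $1,2,\dots,r$.

\subsection{Multivariate enumeration of hypertrees}
Attach a variable $w_\tau$ to each face. In the next statement, a simplex is written
as $\{i\}\cup\tau$ with $i$ its least element.

\begin{proposition}\label{PropKalai}
Define $W$ by
$We_{\{v\}\cup\rho}=\sum_{u\ge v,\,u\notin\rho}w_{\rho\cup\{u\}}\,e_u\wedge e_\rho$
for $\{v\}\cup\rho\in\Sigma_v$. Then
\[
\sum_U|\tilde H_{d-1}(U)|^2\prod_{\{i\}\cup\tau\in U}x_iw_\tau
=\sum_T\prod_{\sigma\in\Sigma}x_{f_T(\sigma)}\prod_{v=2}^r\det\,(N_TW)[\Sigma_v],
\]
where $U$ runs over hypertrees and $T$ over increasing $d$-trees.
\end{proposition}

\begin{proof}
Let $U$ be a set of $\binom{r-1}{d}$ simplices. By \cite[Lemma 2]{Kalai}, the
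determinant of the corresponding vectors $b_{i,\tau}$ is
$\pm|\tilde H_{d-1}(U)|$ if $U$ is a hypertree, and $0$ otherwise. By the
Cauchy--Binet formula, the left-hand side is therefore $\det\Lambda$, where
$\Lambda=\sum_{i,\tau}x_iw_\tau\,b_{i,\tau}b_{i,\tau}^\top$.

The weights $x_{i,\sigma}=x_i$ are coherent. With $p_v=x_v/X_v$, Theorem
\ref{ThmWeights} gives
$\bN e_\tau=e_\tau+\sum_{2\le v<\ell(\tau)}p_v\,e_v\wedge\partial e_\tau$. Since
$\partial g_{i,\tau}=\partial e_\tau$, it follows that
\[
\bN b_{i,\tau}=e_\tau+\sum_{2\le v<\ell(\tau)}\mu_v(i)\,g_{v,\tau},
\]
where $\mu_v(i)$ is $p_v$, $p_v-1$ or $0$ according as $i<v$, $i=v$ or $i>v$. Now
\[
\sum_ix_i\mu_v(i)=0,\qquad \sum_ix_i\mu_v(i)^2=X_{v-1}p_v,\qquad
\sum_ix_i\mu_v(i)\mu_{v'}(i)=0\quad(v<v'),
\]
the last because $\mu_{v'}$ is constant on the support of $\mu_v$. Hence
$\bN\Lambda\bN^\top$ is block diagonal, and its block at level $v$ is
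\[
X_{v-1}\Big(\sum_{\sigma\in\Sigma_v}w_\sigma e_\sigma e_\sigma^\top
+p_v\sum_{\ell(\tau)>v}w_\tau\,g_{v,\tau}g_{v,\tau}^\top\Big).
\]
For $\tau=\rho\cup\{u\}$, the coefficient of $e_\rho$ in $\partial e_\tau$ equals the
coefficient of $e_\tau$ in $e_u\wedge e_\rho$. So the matrix in parentheses is
$(\bN W)[\Sigma_v]$. As $\det\bN=1$ and $s_\sigma=X_{\ell(\sigma)-1}$, the result
follows from \eqref{EqProduct}.
\end{proof}

Take $x_i=k_i$ and $w_\tau=\prod_{u\in\tau}k_u$. Column $\{v\}\cup\rho$ of $W$ is then
divisible by $\prod_{u\in\rho}k_u$, and the term indexed by $T$ becomes the
homogeneous part of $\wt(T)$ of degree $(d+1)\binom{r-1}{d}$. Since
$\sum_{j=1}^{r-2}\binom{j-1}{d-1}=\binom{r-2}{d}$, the highest degree term of
\eqref{EqMainK} is Kalai's formula \eqref{EqKalai}. On the other hand, at
$k_1=\dots=k_r=1$ every $\wt(T)$ equals $1$, and \eqref{EqMainK} counts increasing
$d$-trees.

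\section{Rank-one perturbations}\label{SectRankOne}

In this section we replace the columns of $B_T$ by their averages, one at a time, in
the manner of Lindeberg's replacement method. Each step changes the inverse by a
matrix of rank at most one, and a determinant is an affine function of such a change.
This last fact is used to average determinants in \cite{MSS}, and to factor spanning
tree enumerators in \cite{KleeStamps}. Here it is applied to a product of determinants.

Put $\pi_\tau(i)=x_{i,\tau}/s_\tau$. For a function $\Psi$ of increasing $d$-trees, write
\[
\mathbb E\,\Psi=\sum_T\Psi(T)\prod_{\tau\in\Sigma}\pi_\tau(f_T(\tau)).
\]
This is a formal average in which the fathers are independent. Define
\[
\eps_\tau(i)=\bN(\bb_\tau-b_{i,\tau})=e_\tau-\bN b_{i,\tau},
\]
and let $\eps_\tau^\sigma(i)$ be the coordinate of this vector at $\sigma$. The
coordinate is zero unless $\ell(\sigma)<\ell(\tau)$. Also
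$\sum_i\pi_\tau(i)\eps_\tau(i)=0$.

\begin{lemma}\label{LemMoments}
For any weights and any partition $\cP$ of $\Sigma$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Z_\cP$ splits.
\item[(b)] $Z_\cP=\prod_\sigma s_\sigma\prod_{\beta\in\cP}\det\,(\bN Y)[\beta]$.
\item[(c)] Whenever $m\ge1$ and the faces $\tau,\sigma_1,\dots,\sigma_m$ lie in $m+1$
different blocks,
\[
\sum_i\pi_\tau(i)\,\eps_\tau^{\sigma_1}(i)\cdots\eps_\tau^{\sigma_m}(i)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
List the faces as $\tau_1,\dots,\tau_n$ in weakly increasing order of level. Let
$B^{(t)}$ be $B_T$ with its first $t$ columns replaced by those of $\bB$, and let
$N^{(t)}$ be its inverse. These matrices are upper unitriangular, so the first $t$
columns of $N^{(t)}$ are those of $\bN$. Put
\[
\Phi_t=\mathbb E\prod_{\beta\in\cP}\det\,(N^{(t)}Y)[\beta].
\]
Statement (b) says that $\Phi_0=\Phi_n$.

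Let $\tau=\tau_t$ and $i=f_T(\tau)$. The vector $\bb_\tau-b_{i,\tau}$ is supported on
earlier faces, so $N^{(t)}$ maps it to $\eps_\tau(i)$. Hence
$B^{(t-1)}=B^{(t)}(I-\eps_\tau(i)e_\tau^\top)$. Since $\eps^\tau_\tau(i)=0$, we get
\begin{equation}\label{EqUpdate}
N^{(t-1)}=\big(I+\eps_\tau(i)e_\tau^\top\big)N^{(t)}.
\end{equation}
So $N^{(t-1)}Y$ arises from $N^{(t)}Y$ by adding multiples of row $\tau$ to other rows.
If $\tau\in\beta$, the principal minor on $\beta$ does not change. If
$\tau\notin\beta$, then, as the determinant is multilinear and alternating,
\begin{equation}\label{EqAffine}
\det\,(N^{(t-1)}Y)[\beta]=\det\,(N^{(t)}Y)[\beta]
+\sum_{\sigma\in\beta}\eps^\sigma_\tau(i)\,D_{\beta,\sigma},
\end{equation}
where each $D_{\beta,\sigma}$ is a minor of $N^{(t)}Y$ up to sign. The matrix $N^{(t)}$
does not depend on $i$.

Multiply over the blocks and average over $i$. We find that
\begin{equation}\label{EqStep}
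\text{if (c) holds for $\tau=\tau_t$, then }\Phi_{t-1}=\Phi_t .
\end{equation}
Thus (c) implies (b). The same argument for a single minor uses only that $\eps_\tau$
has mean zero. So, for all weights,
\begin{equation}\label{EqOneMinor}
\mathbb E\det\,(N_TY)[\beta]=\det\,(\bN Y)[\beta].
\end{equation}

Clearly (b) implies (a). Assume (a), and write $\Phi_0=\prod_\beta P_\beta$. If the
columns of $Y$ indexed by $\beta$ are those of $I$, then $\det\,(N_TY)[\beta]=1$. In
particular $\Phi_0=1$ at $Y=I$, and we may scale the factors so that each $P_\beta$ is
$1$ at $Y=I$. Setting all columns outside $\beta$ equal to those of $I$ gives
$P_\beta=\mathbb E\det\,(N_TY)[\beta]$. Now \eqref{EqOneMinor} gives (b).

Finally assume (b). We prove (c) for $\tau=\tau_t$ by induction on $t$. By
\eqref{EqStep} and the induction hypothesis, $\Phi_{t-1}=\Phi_0=\Phi_n$. Let
$\sigma_1,\dots,\sigma_m$ be as in (c). We may suppose that their levels are smaller
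than $\ell(\tau)$. Specialize $Y$ to the matrix obtained from $\bB$ by replacing each
of the columns $\sigma_1,\dots,\sigma_m$ by $\bb_\tau$.

Column $\sigma_1$ of $\bN Y$ is then $e_\tau$, which vanishes on the block of
$\sigma_1$. So $\Phi_n=0$. Next, $N^{(t-1)}\bB$ is upper unitriangular, its first $t-1$
columns are those of $I$, and by \eqref{EqUpdate} its column $\tau$ is
$e_\tau+\eps_\tau(i)$. Therefore the principal minor of $N^{(t-1)}Y$ is
$\eps_\tau^{\sigma_j}(i)$ on the block of $\sigma_j$, and is $1$ on every block that
contains no $\sigma_j$. So $\Phi_{t-1}$ is the sum in (c), and this sum vanishes.
\end{proof}

\section{Mean hooks and coherent weights}\label{SectCoherent}

We now make condition (c) explicit. For a vector $c$, let $\phi_v(c)$ be the component
of $\bN c$ at level $v$. The map $\phi_v$ kills the faces of level less than $v$ and
fixes those of level $v$. It also kills $\bb_\sigma$ when $\ell(\sigma)\ne v$.

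Let $2\le v<\ell(\tau)$. The component of $\eps_\tau(i)$ at level $v$ is
$-\phi_v(b_{i,\tau})$, and we have
\begin{gather}
\phi_v(b_{i,\tau})=\phi_v(e_\tau)\quad(i<v),\qquad
\phi_v(b_{v,\tau})=\phi_v(e_\tau)-g_{v,\tau},\label{EqLow}\\
\sum_ix_{i,\tau}\,\phi_v(b_{i,\tau})=0.\label{EqMean}
\end{gather}
Splitting and coherence will both be shown equivalent to the following condition on
the remaining values:
\begin{equation}\label{EqV}
\phi_v(b_{j,\tau})=0\qquad\text{whenever $2\le v<j<\ell(\tau)$ and $x_{j,\tau}\ne0$.}
\end{equation}

\begin{lemma}\label{LemV}
Condition \textup{(c)} holds for $\cP=\cL$ if and only if \eqref{EqV} holds.
\end{lemma}

\begin{proof}
Assume \eqref{EqV}. In (c), we may suppose that
$\ell(\sigma_1)<\dots<\ell(\sigma_m)<\ell(\tau)$. For $i>\ell(\sigma_1)$ we have
$\pi_\tau(i)\eps_\tau^{\sigma_1}(i)=0$. For $i\le\ell(\sigma_1)$, the factors
$\eps_\tau^{\sigma_2}(i),\dots,\eps_\tau^{\sigma_m}(i)$ do not depend on $i$, by
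\eqref{EqLow}. So the sum in (c) is a multiple of
$\sum_i\pi_\tau(i)\eps_\tau^{\sigma_1}(i)=0$.

Conversely, assume (c), and fix $\tau$ and $v$. We show that
$x_{j,\tau}\phi_v(b_{j,\tau})=0$ for $v<j<\ell(\tau)$, by downward induction on $j$. Let
$\sigma$ be $\tau$ with its least element replaced by $j$. The coefficient of $e_\sigma$
in $g_{j,\tau}$ is $1$. By \eqref{EqLow}, the function
$\psi(i)=\eps^\sigma_\tau(i)+\bN(\sigma,\tau)$ is $0$ for $i<j$ and $1$ for $i=j$.
Condition (c) with $m=2$, together with \eqref{EqMean}, gives
\[
\sum_ix_{i,\tau}\,\psi(i)\,\phi_v(b_{i,\tau})=0.
\]
The terms with $i>j$ vanish by induction, and only the term $i=j$ remains.
\end{proof}

\begin{lemma}\label{LemCoherent}
The weights are coherent if and only if \eqref{EqV} holds. For coherent weights,
$x_{j,\tau}\neq0$ implies $s_{j,\tau}\ne0$.
\end{lemma}

\begin{proof}
Fix $\tau$ and $2\le j<\ell(\tau)$, and put $s=s_{j-1,\tau}$. Write
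$g_{j,\tau}=\sum_\sigma\gamma_\sigma e_\sigma$. Here $\gamma_\sigma=\pm1$, and $\sigma$
runs over the $d$ faces obtained from $\tau$ by replacing one element by $j$. By summing
coordinates, we see that $(x_{i,\tau})_{i<j}$ is a multiple of $(x_{i,\sigma})_{i<j}$ if
and only if
\begin{equation}\label{EqProp}
x_{i,\tau}=s\,\pi_\sigma(i)\qquad(1\le i<j).
\end{equation}
Both sides of \eqref{EqProp} sum to $s$, so the case $i=1$ follows from the others.

Consider the vector
\[
\omega=s\,b_{j,\tau}-\sum_{i<j}x_{i,\tau}b_{i,\tau}+s\sum_\sigma\gamma_\sigma\bb_\sigma .
\]
The terms in $e_\tau$ and in $g_{j,\tau}$ cancel. From
$\partial g_{j,\tau}=\partial e_\tau$ we get
$g_{i,\tau}=\sum_\sigma\gamma_\sigma g_{i,\sigma}$ for $2\le i<j$. Hence
\[
\omega=\sum_{i=2}^{j-1}\sum_\sigma\gamma_\sigma
\big(x_{i,\tau}-s\,\pi_\sigma(i)\big)g_{i,\sigma}.
\]
These vectors $g_{i,\sigma}$ are linearly independent, because only $g_{i,\sigma}$
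involves the face $\{i\}\cup(\sigma\setminus\{j\})$. So \eqref{EqProp} holds for all
$d$ faces $\sigma$ if and only if $\omega=0$. Both $\omega$ and $\bN\omega$ are supported
on levels less than $j$. Thus $\omega=0$ if and only if $\phi_v(\omega)=0$ for all $v<j$,
that is,
\begin{equation}\label{EqBalance}
\sum_{i<j}x_{i,\tau}\,\phi_v(b_{i,\tau})=s_{j-1,\tau}\,\phi_v(b_{j,\tau})
\qquad(2\le v<j).
\end{equation}
So the weights are coherent if and only if \eqref{EqBalance} holds whenever
$x_{j,\tau}\ne0$.

Assume \eqref{EqV} and let $x_{j,\tau}\ne0$. The right-hand side of \eqref{EqBalance}
vanishes. By \eqref{EqMean}, the left-hand side is
$-\sum_{i\ge j}x_{i,\tau}\phi_v(b_{i,\tau})$, which also vanishes. So the weights are
coherent.

Now assume coherence and let $x_{j,\tau}\ne0$. If $x_{i,\tau}=0$ for all $i>j$, then
$s_{j,\tau}=s_\tau\ne0$. Otherwise let $j'>j$ be least with $x_{j',\tau}\ne0$. Applying
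\eqref{EqProp} at $j'$ gives $x_{j,\tau}=s_{j'-1,\tau}\,\pi_\sigma(j)$ for some face
$\sigma$. Hence $s_{j,\tau}=s_{j'-1,\tau}\ne0$ in this case too.

It remains to prove \eqref{EqV}, which we do by downward induction on $j$. By
\eqref{EqMean}, the induction hypothesis and \eqref{EqBalance},
\[
0=\sum_{i\le j}x_{i,\tau}\,\phi_v(b_{i,\tau})=s_{j,\tau}\,\phi_v(b_{j,\tau})
\qquad(2\le v<j).
\]
Since $s_{j,\tau}\neq0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWeights}]
The criterion and \eqref{EqProduct} follow from Lemmas \ref{LemMoments}, \ref{LemV} and
\ref{LemCoherent}. Substituting \eqref{EqLow} and \eqref{EqV} into \eqref{EqMean} gives
$s_{v,\tau}\phi_v(e_\tau)=x_{v,\tau}g_{v,\tau}$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBlocks}]
Let the weights be coherent and nonzero. By Lemma \ref{LemCoherent}, no partial sum
$s_{v,\tau}$ vanishes. Let $2\le v<\ell(\tau)$ and $p=x_{v,\tau}/s_{v,\tau}$. Then
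$\phi_v(b_{i,\tau})$ is $p\,g_{v,\tau}$, $(p-1)g_{v,\tau}$ or $0$ according as $i<v$,
$i=v$ or $i>v$.

So, for $\sigma\in\Sigma_v$, the function $\eps_\tau^\sigma$ is zero unless
$\sigma\subset\{v\}\cup\tau$. If two faces $\sigma,\sigma'\in\Sigma_v$ both lie in this
simplex, then
\[
\sum_ix_{i,\tau}\,\eps^\sigma_\tau(i)\,\eps^{\sigma'}_\tau(i)
=\pm\big(s_{v-1,\tau}\,p^2+x_{v,\tau}(1-p)^2\big)
=\pm\frac{x_{v,\tau}\,s_{v-1,\tau}}{s_{v,\tau}}\ne0 .
\]

Suppose that some simplex contains faces from three blocks. A simplex through $1$
contains only one face, so this simplex is $\{v\}\cup\tau$ with $2\le v<\ell(\tau)$. We
can choose faces $\sigma,\sigma'$ in it such that $\tau,\sigma,\sigma'$ lie in different
blocks. Then (c) fails, and $Z_\cP$ does not split.

Suppose that there is no such simplex, and take $\tau,\sigma_1,\dots,\sigma_m$ as in (c).
We may assume that no $\eps_\tau^{\sigma_j}$ is identically zero. Two of the $\sigma_j$
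with a common level $v$ would lie, with $\tau$, in the simplex $\{v\}\cup\tau$, which is
excluded. So all the levels are distinct, and the sum in (c) vanishes by Lemma
\ref{LemV}. Thus $Z_\cP$ splits.

Finally, condition (c) for the partition into singletons implies (c) for $\cL$, and hence
coherence. If $d\ge2$ and $r\ge d+2$, the simplex $\{2,\dots,d+2\}$ contains at least three
faces. The last assertion therefore follows from the first.
\end{proof}

\section{Laplacians of shifted families}\label{SectShifted}

It remains to factor the determinants in \eqref{EqProduct}. A family $F$ of $n$-subsets
of $\{a,\dots,r\}$ is \emph{shifted} if, whenever an element of a member of $F$ is replaced
by a smaller element of $\{a,\dots,r\}$ not in that member, the result is in $F$. The
degrees $\deg_F(a),\dots,\deg_F(r)$ then decrease weakly. Let $\lambda(F)$ be the multiset
of positive parts of the conjugate partition.

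Let $\Delta$ be a shifted family of simplices. We assume that it contains every simplex
through $1$. Adding these simplices to a shifted family always leaves it shifted. For a
face $\sigma$, let $m(\sigma)$ be the largest $i<\ell(\sigma)$ with
$\{i\}\cup\sigma\in\Delta$. For $v\ge2$ put
\[
\Delta_v=\{\tau\in\Sigma:\ \ell(\tau)>v,\ \{v\}\cup\tau\in\Delta\}.
\]
This is a shifted family on $\{v+1,\dots,r\}$.

\begin{theorem}\label{ThmShifted}
The left-hand side of \eqref{EqMain}, restricted to the increasing $d$-trees whose
simplices lie in $\Delta$, equals
\[
\prod_{\sigma\in\Sigma}X_{m(\sigma)}\prod_{v=2}^r\Bigg(y_{v,v}^{|\Sigma_v|}
\prod_{c\in\lambda(\Delta_v)}
\frac{X_vy_{v,v}+x_v(y_{v,v+1}+\dots+y_{v,v+c})}{X_vy_{v,v}}\Bigg).
\]
\end{theorem}

We need a weighted form of Duval and Reiner's theorem on Laplacian spectra
\cite[Theorem 1.1]{DR}. Finer weightings are treated in \cite{DKM}. We include a proof in
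our notation, following the recursion used in those papers.

Let $V_F$ be the span of the $e_\tau$ with $\tau\in F$. Given variables $z_a,\dots,z_r$,
put $\delta_Fe_\rho=\sum_uz_u\,e_u\wedge e_\rho$, summed over the $u\notin\rho$ with
$\rho\cup\{u\}\in F$. Let $P_F(t)$ be the determinant of $I+t\,\delta_F\partial$ on $V_F$.
We use the identity $\det(I+MM')=\det(I+M'M)$ freely.

\begin{lemma}\label{LemDR}
If $F$ is a shifted family of $n$-subsets of $\{a,\dots,r\}$, then
\[
P_F(t)=\prod_{c\in\lambda(F)}\big(1+t(z_a+\dots+z_{a+c-1})\big).
\]
\end{lemma}

\begin{proof}
Both sides are $1$ if $F$ is empty or $n=0$. Otherwise we use induction on the size of the
ground set. The families
\[
F'=\{\tau\setminus\{a\}:a\in\tau\in F\},\qquad F''=\{\tau\in F:a\notin\tau\}
\]
are shifted on $\{a+1,\dots,r\}$, and $\partial V_{F''}\subseteq V_{F'}$.

For $\tau\in F''$ we have $\partial e_\tau=\partial(e_a\wedge\partial e_\tau)$. So the
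vectors $\partial(e_a\wedge e_\rho)$, for $\rho\in F'$, span $\partial V_F$. Setting $e_a=0$
sends them to the vectors $e_\rho$, and thus identifies $\partial V_F$ with $V_{F'}$. For
$\rho\in F'$,
\[
\delta_F\partial(e_a\wedge e_\rho)=\delta_F(e_\rho-e_a\wedge\partial e_\rho)
=e_a\wedge(z_ae_\rho+\delta_{F'}\partial e_\rho)+\delta_{F''}e_\rho .
\]
Apply $\partial$ and set $e_a=0$. This shows that the operator $\partial\delta_F$ on
$\partial V_F$ corresponds to $z_aI+\delta_{F'}\partial+\partial\delta_{F''}$ on $V_{F'}$.
Since $(\delta_{F'}\partial)(\partial\delta_{F''})=0$, we obtain
\[
P_F(t)=(1+tz_a)^{|F'|}\,P_{F'}(t')\,P_{F''}(t'),\qquad t'=\frac{t}{1+tz_a}.
\]

Now $\deg_F(a)=|F'|$, and $\deg_F(u)=\deg_{F'}(u)+\deg_{F''}(u)$ for $u>a$. The conjugate of
a sum of partitions is the union of their conjugates. So $\lambda(F)$ is obtained from the
multiset union $\lambda(F')\cup\lambda(F'')$ by padding with zeros to $|F'|$ parts and then
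adding $1$ to every part. The lemma follows, because for $c\ge0$
\[
(1+tz_a)\big(1+t'(z_{a+1}+\dots+z_{a+c})\big)=1+t(z_a+\dots+z_{a+c}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmShifted}]
Take $x_{i,\sigma}=x_i$ if $\{i\}\cup\sigma\in\Delta$, and $x_{i,\sigma}=0$ otherwise. Then
$s_\sigma=X_{m(\sigma)}$. Since $\Delta$ is shifted, both vectors in the definition of
coherence equal $(x_1,\dots,x_{j-1})$. So Theorem \ref{ThmWeights} applies. For
$\ell(\tau)>v$, it shows that $\phi_v(e_\tau)$ is $(x_v/X_v)g_{v,\tau}$ if
$\tau\in\Delta_v$, and is $0$ otherwise.

Specialize $Y$ as in \eqref{EqY}, so that
$(N_TY)[\Sigma_v]=\sum_{u\ge v}y_{v,u}H_T(v,u)$. Identify $e_v\wedge e_\rho$ with $e_\rho$,
and take $z_u=y_{v,u}$ for $u>v$. Then
\[
(\bN Y)[\Sigma_v]=y_{v,v}I+\frac{x_v}{X_v}\,\partial\delta_{\Delta_v},
\]
which has determinant $y_{v,v}^{|\Sigma_v|}P_{\Delta_v}\big(x_v/(X_vy_{v,v})\big)$. The
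result follows from \eqref{EqProduct} and Lemma \ref{LemDR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHook}]
Let $\Delta$ consist of all simplices. Then $m(\sigma)=\ell(\sigma)-1$ and
$|\Sigma_v|=a_{v-1}$, so $\prod_\sigma X_{m(\sigma)}=\prod_{v=1}^{r-1}X_v^{a_v}$. The
multiset $\lambda(\Delta_v)$ has $a_v$ parts, all equal to $r-v$. Hence Theorem
\ref{ThmShifted} reduces to \eqref{EqMain}.

Now put $x_i=k_i$, $y_{v,v}=k_v$, and $y_{v,u}=k_u-1$ for $u>v$. The determinants in
\eqref{EqMain} become those in $\wt(T)$, and
\[
X_vy_{v,v}+x_v\sum_{u>v}y_{v,u}=k_v(K-r+v).
\]
With $j=r-v$, the right-hand side of \eqref{EqMain} becomes
\[
k_1^{a_1}\prod_{\sigma\in\Sigma}k_{\ell(\sigma)}
\prod_{j=1}^{r-2}(K-j)^{\binom{j-1}{d-1}}.
\]
Multiply both sides by $\prod_\sigma\prod_{u\in\sigma\setminus\{\ell(\sigma)\}}k_u$. Every
$u\ge2$ lies in exactly $\binom{r-2}{d-1}=a_1$ faces, so we obtain \eqref{EqMainK}.
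\end{proof}

\end{document}
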